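\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sr}{\mathscr{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\Isat}{I^{\mathrm{sat}}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Tor}{\mathrm{Tor}}

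\begin{document}

\title[Unconditional determinantal formulas]{Unconditional determinantal formulas for tensor product surfaces with base points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sr\subset\PP^3$ be parameterized by a rational map on $\PP^1\times\PP^1$. In the presence of base points, the method of moving quadrics is known to give a square matrix whose determinant defines $\Sr$ provided that certain syzygies do not exist. We remove this proviso when the base points are local complete intersections: a square matrix of moving planes and quadrics always exists, and so does a square matrix of moving planes alone. For birational maps with arbitrary base points, we obtain a square matrix of linear and quadratic forms whenever a local invariant $\gamma$ of the base scheme is at most two, and also for every bicubic surface. Both statements are optimal, as there is a surface of bidegree $(3,4)$ with $\gamma=3$ that has no such representation.
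\end{abstract}

\section{Introduction}\label{sec:intro}

Writing the equation of a hypersurface as the determinant of a matrix of forms of low degree is an old problem, surveyed in \cite{Bea}. For parameterized surfaces it is also a practical one, because geometric modeling uses such matrices in place of implicit equations. Let $k$ be an algebraically closed field of any characteristic, and set $R_1=k[s_0,s_1]$, $R_2=k[t_0,t_1]$, $R=R_1\otimes_kR_2$ and $S=k[x_0,\ldots,x_3]$. Four forms $\fb=(f_0,\ldots,f_3)$ in $R$ of bidegree $(m,n)$, with $m,n\geq1$ and without common factor, define a map
$$\phi=(f_0:f_1:f_2:f_3):\ Y=\PP^1\times\PP^1\dashrightarrow\PP^3 .$$
We assume that the closure $\Sr$ of its image is a surface, called a \emph{tensor product surface}. Let $F$ be its irreducible equation and put $d=\deg(\phi)\deg(F)$. A \emph{determinantal representation} of $\Sr$ is a square matrix whose nonzero entries are forms of positive degree in $S$, and whose determinant is $F^{\deg(\phi)}$ up to a nonzero constant. Its \emph{degree} is the largest degree of an entry.

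\medskip

Without base points, Dixon's matrix \cite{Dix} is a representation of degree one and size $2mn$. With base points its determinant vanishes. Sederberg and Chen \cite{SC} proposed the following substitute. Let $B\subset R$ be a vector space of forms of one bidegree. A \emph{moving plane} (resp.\ \emph{moving quadric}) with coefficients in $B$ is an element of $B\otimes S_1$ (resp.\ $B\otimes S_2$) that vanishes under the substitution $x_i\mapsto f_i$. Take a basis of the moving planes, and a basis of the moving quadrics modulo the multiples of moving planes. Their coordinates in a basis of $B$ are the columns of a matrix of linear and quadratic forms. When $B=J_{(\mu,\nu)}$ is a graded piece of an ideal $J\subset R$, we denote this matrix by $\MM^J_{(\mu,\nu)}$. The question is whether one of these matrices is a determinantal representation.

\medskip

For maps without base points a positive answer was given in \cite{CGZ} under a hypothesis on syzygies, which was removed in \cite{LCS}. Some maps with base points were treated in \cite{AHW}. Bus\'e and Chen \cite{BC} consider base points that are local complete intersections (l.c.i.) and define a threshold $\mu_0$. They prove that $\MM^R_{(\mu_0-1,n-1)}$ is a determinantal representation if and only if three general linear combinations $\fb'$ of the $f_i$ have no syzygy in this bidegree; see \cite{LCSG} for an elementary treatment. They also exhibit a quintic for which no matrix $\MM^R_{(\mu,\nu)}$ works. Recently Chen and Wang \cite{CW}, developing an idea of \cite{ZSCC}, allowed arbitrary base points by taking for $J$ a \emph{coefficient ideal}. By \cite[Theorem 1.1]{CW}, in suitable bidegrees the greatest common divisor of the maximal minors of $\MM^J_{(\mu,\nu)}$ is $F^{\deg(\phi)}$. There too, the matrix is shown to be square under the assumption that $\fb'$ has no syzygy with coefficients in $J_{(\mu,\nu)}$.

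Our first result needs no assumption on syzygies. Write $\Isat$ for the saturation of $I=(\fb)$, that is, the ideal of the base scheme.

\begin{thm}\label{thm:A}
Suppose that all base points of $\phi$ are l.c.i. Let $\mu_1\geq0$ be the least integer such that $\fb$ has a nonzero syzygy of bidegree $(\mu_1,n-1)$. For every $\mu$ with $0\leq\mu\leq\mu_1$, the matrix
$$\MM^{\Isat}_{(2m-1-\mu,\,n-1)}$$
is a determinantal representation of $\Sr$, made of $d-2\mu n$ moving planes and $\mu n$ moving quadrics. Moreover, Dixon's matrix has rank $d$, and each of its nonzero minors of order $d$ equals $F^{\deg(\phi)}$ up to a constant.
\end{thm}

The value $\mu=0$ is always allowed, so $F^{\deg(\phi)}$ is always the determinant of a matrix of linear forms. For reduced base points, this linear case is in line with Kim's construction of Ulrich bundles on blow-ups \cite{Kim}. The assertion on Dixon's matrix extends a result of \cite{CZG} on monomial supports with rectangular corners removed.

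To go beyond l.c.i.\ base points we use two invariants, defined in Section \ref{sec:prem}. The first, $\gamma$, is the colength of the largest coefficient ideal. An l.c.i.\ point contributes $0$ to it, whatever its length, and a point with local ideal $\mm_p^2$ contributes $1$. The second, $\sigma$, is the sum of the multiplicities of the base points, infinitely near ones included.

\begin{thm}\label{thm:B}
Suppose that $\deg(\phi)=1$, the base points being arbitrary. Then $\Sr$ has a determinantal representation of degree at most two in each of the following cases:
\begin{itemize}
\item[a)] $\gamma\leq2$;
\item[b)] $\min(m,n)\leq2$, or $m=n=3$;
\item[c)] $\sigma<m+n+\max(m,n)$.
\end{itemize}
\end{thm}

The matrices that we construct for this theorem are matrices of moving planes and quadrics, bordered if necessary by extra rows of linear forms. In affine coordinates they are again of the type considered in \cite{SC} (Remark \ref{rk:affine}). We do not know whether the extra rows can always be avoided.

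One would like Theorem \ref{thm:B} to hold with no hypothesis at all. This is false.

\begin{thm}\label{thm:C}
For $j\geq2$, consider the birational map $(1:s:t:s^j+t^{j+1})$, of bidegree $(j,j+1)$. It has a single base point, whose ideal has three generators, and $\gamma\leq\binom j2$. Every determinantal representation of its image has size at most two and degree at least $j$.
\end{thm}

The case $j=2$ is a cubic with an $E_6$ singularity, which is known to have no linear representation \cite{BL}. It shows that the linear representations of Theorem \ref{thm:A} do not extend to $\gamma=1$. The case $j=3$ shows that the bound in a) is optimal. It also shows that b) lists exactly the pairs $(m,n)$ for which the conclusion holds in all bidegrees up to $(m,n)$, since any other pair dominates $(3,4)$ or $(4,3)$. We do not claim that c) is optimal.

\medskip

The proofs rest on two additions to the framework of \cite{BC,CW}. First, we resolve the relevant modules below the threshold $\mu_0$, where they acquire generators of degree one. This produces the bordered matrices, which are analogous to the hybrid resultant matrices of \cite{DE}. Second, coefficient ideals come in linked pairs, and Cayley--Bacharach duality turns the condition on syzygies for one ideal into an interpolation condition for the other. For l.c.i.\ base points the pair is $(\Isat,R)$, and the interpolation condition for $R$ is empty.

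Section \ref{sec:prem} contains the local algebra. Section \ref{sec:dual} establishes the duality and some estimates. The free resolutions are constructed in Section \ref{sec:res}. In Section \ref{sec:det} we determine when they have length one and prove the three theorems.

\section{Preliminaries on coefficient ideals}\label{sec:prem}

Let $\Ic\subset\Oc=\Oc_Y$ be the ideal sheaf of the base scheme. For a base point $p$, we write $I_p\subset\Oc_p$ for its stalk, $\overline{I_p}$ for the integral closure and $e_p$ for the Hilbert--Samuel multiplicity. Lengths are denoted by $\ell$. We will use the degree formula \cite[Appendix]{Cox}
\begin{equation}\label{eq:deg}
d=2mn-\sum_pe_p .
\end{equation}

\subsection{Determinants}\label{ss:det}
The determinant of a finite graded free resolution of a torsion $S$-module $M$ is the product of the irreducible forms $G$, each raised to the length of $M$ localized at $(G)$ \cite[Appendix A]{GKZ}. Suppose that $M$ is killed by $F$ and has dimension three and multiplicity $d$. Then this determinant is $F^{\deg(\phi)}$. If moreover the minimal resolution of $M$ has length one, its matrix is a determinantal representation of $\Sr$.

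\subsection{Choice of coordinates}\label{ss:coord}
After general linear changes of coordinates in $\PP^3$ and in the two factors of $Y$, we may and will assume the following.
\begin{itemize}
\item[(G1)] The forms $f_0,f_1$ are coprime, and at every base point they generate a reduction $\qq_p$ of $I_p$.
\item[(G2)] The point $O=(0:0:0:1)$ is not on $\Sr$.
\item[(G3)] If one of the curves $\phi(\PP^1\times\{t\})$ is not contained in a line, then one of them lies in no plane through $O$. The same holds for the curves $\phi(\{s\}\times\PP^1)$.
\item[(G4)] The form $s_0t_0$ vanishes at no point of $\Gamma=V(f_0,f_1)$.
\end{itemize}
We put $\fb'=(f_0,f_1,f_2)$. Setting $s_0=t_0=1$, $s_1=s$ and $t_1=t$, we map every form to the algebra
$$A_\Gamma=k[s,t]/(f_0,f_1)=A_\Lambda\times\prod_p\Oc_p/\qq_p ,$$
where $\Lambda$ is the part of $\Gamma$ away from the base points. Since $\dim A_\Gamma=2mn$ and $\ell(\Oc_p/\qq_p)=e_p$, formula \eqref{eq:deg} gives $\dim A_\Lambda=d$. By (G2), $f_2$ is a unit in $A_\Lambda$.

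\subsection{Coefficient ideals}
An ideal $J_p\subset\Oc_p$ is a \emph{coefficient ideal} if
$$I_p\subset J_p\quad\text{and}\quad I_pJ_p=\qq_pJ_p .$$
These are the local conditions of \cite{CW}. The largest such ideal is the coefficient ideal of Aberbach and Huneke \cite{AH}. We set $J_p^*=\qq_p:J_p$.

\begin{lem}\label{lem:local}
The following properties hold.
\begin{itemize}
\item[i)] The notion of coefficient ideal does not depend on the two-generated reduction $\qq_p$.
\item[ii)] If $J_p$ is a coefficient ideal, so is $J_p^*$. Moreover $J_p^{**}=J_p$ and $\ell(\Oc_p/J_p)+\ell(\Oc_p/J_p^*)=e_p$.
\item[iii)] The ideals $\overline{I_p}$ and $\widetilde J_p=\qq_p:\overline{I_p}$ are coefficient ideals, and $\overline{I_p}\,\widetilde J_p=\qq_p\widetilde J_p$.
\item[iv)] There is a largest coefficient ideal. It is $\Oc_p$ if and only if $p$ is l.c.i., and then $\Oc_p^*=I_p$.
\end{itemize}
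\end{lem}
\begin{proof}
We drop the index $p$. If $J\supset I$, then $\qq/\qq J\simeq(\Oc/J)^2$, because $\qq/\qq^2$ is free of rank two over $\Oc/\qq$. Hence $IJ=\qq J$ if and only if $\ell(\Oc/IJ)=e+2\ell(\Oc/J)$. This proves i).

The last two assertions of ii) hold because $\Oc/\qq$ is Gorenstein. From $IJ\subset\qq$ we get $I\subset J^*$. Let $f\in I$ and $y\in J^*$. As $f\in J$, we can write $fy=\alpha f_0+\beta f_1$. For $z\in J$ we have $fz\in\qq J$, so
$$z\alpha f_0+z\beta f_1=y(fz)\in\qq JJ^*\subset\qq^2 .$$
Therefore $z\alpha,z\beta\in\qq$. This shows that $\alpha,\beta\in J^*$, and so $IJ^*=\qq J^*$.

In a two-dimensional regular local ring, an integrally closed $\mm$-primary ideal $\mathfrak a$ with a two-generated reduction $\qq$ satisfies $\mathfrak a^2=\qq\mathfrak a$ \cite[\S5]{LT}. Thus $\overline I$ is a coefficient ideal both for $I$ and for $\overline I$. Applying ii) with $\overline I$ in place of $I$ gives iii).

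Finally, a sum of coefficient ideals is a coefficient ideal. The unit ideal is one exactly when $I=\qq$, that is, when $I$ has two generators.
\end{proof}

From now on, a \emph{coefficient ideal} $\Jc\subset\Oc$ is an ideal sheaf whose stalks are coefficient ideals at the base points and trivial elsewhere. We write $J\subset R$ for the corresponding saturated ideal. The sheaves $\Jc^*$, $\overline\Ic$ and $\widetilde\Jc$ are defined stalk by stalk, and $\Jc_{\max}$ is the largest coefficient ideal. The two invariants of the introduction are
\begin{equation}\label{eq:sigma}
\gamma=\ell(\Oc/\Jc_{\max}),\qquad \sigma=\sum_pe_p-2\widetilde\gamma=2mn-d-2\widetilde\gamma,\qquad\text{where }\ \widetilde\gamma=\ell(\Oc/\widetilde\Jc)\geq\gamma .
\end{equation}
If the $m_i$ are the multiplicities of all base points, infinitely near ones included, then $\sum e_p=\sum m_i^2$, and $\ell(\Oc/\overline\Ic)=\sum\binom{m_i+1}2$ by the Hoskin--Deligne formula \cite[Chapter 14]{HS}. So $\sigma=\sum m_i$. Only \eqref{eq:sigma} is used below.

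\section{Cohomology of coefficient ideals and duality}\label{sec:dual}

We fix a coefficient ideal $\Jc$, of colength $\lambda$, and set
$$B_\mu=J_{(\mu-1,n-1)},\qquad \overline J=\bigoplus_\mu J_{(\mu,n-1)} .$$
We will often use that $\Oc(a,-1)$ has no cohomology, for any $a$. The first lemma is a form of the Cayley--Bacharach theorem (cf.\ \cite{EGH}).

\begin{lem}\label{lem:CB}
There is a linear form $\res$ on $A_\Gamma$ such that the pairing $(y,z)\mapsto\res(yz)$ is perfect and has the following property. For $0\leq\mu\leq2m$, the space $R_{(\mu-1,n-1)}$ embeds in $A_\Gamma$, and its image $U_\mu$ satisfies $U_\mu^\perp=U_{2m-\mu}$. In particular $U_{2m}=A_\Gamma$.
\end{lem}
\begin{proof}
The dualizing sheaf of $\Gamma$ is $\Oc_\Gamma(2m-2,2n-2)$. Its trace map $\res$ defines a perfect pairing by Serre duality. It is the composite of the connecting maps of the Koszul resolution of $\Oc_\Gamma$, with values in $H^2(\Oc(-2,-2))=k$, so it vanishes on $R_{(2m-2,2n-2)}$. Hence $U_\mu$ and $U_{2m-\mu}$ are orthogonal. The same resolution identifies the kernel of $R_{(\mu-1,n-1)}\to A_\Gamma$ with $H^1(\Oc(\mu-1-2m,-1-n))$, which is zero for $\mu\leq2m$. Thus $\dim U_\mu+\dim U_{2m-\mu}=2mn$.
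\end{proof}

\begin{definition}
Let $\xi_0=\xi_0(\Jc)$ be the least integer $\mu$ such that $H^1(\Jc(\mu-1,n-1))=0$. Let $\eta_0=\eta_0(\Jc)$ be the least degree of a nonzero syzygy of $\fb'$ with coefficients in $\overline J$.
\end{definition}

Thus $\mu\leq\eta_0$ if and only if $\fb'$ has no nonzero syzygy with coefficients in $B_\mu$. For l.c.i.\ base points and $\Jc=\Oc$, we have $\xi_0=0$, and $\eta_0$ is the integer defined in \cite{BC}.

\begin{lem}\label{lem:thresholds}
The following properties hold.
\begin{itemize}
\item[i)] The $R_1$-module $\overline J$ is free of rank $n$, and $\xi_0$ is the largest degree of an element of a homogeneous basis. For all $\mu\geq\xi_0$ we have $H^1(\Jc(\mu-1,n-1))=0$ and $\dim B_\mu=\mu n-\lambda$.
\item[ii)] The kernel of $B_\mu\to A_\Lambda$ is isomorphic to the space of syzygies of $\fb'$ with coefficients in $B_\mu$. This map is onto for $\mu\geq2m$.
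\item[iii)] Both $\xi_0$ and $\eta_0$ lie between $0$ and $2m$.
\end{itemize}
\end{lem}
\begin{proof}
For $\mu<0$, the group $H^1(\Jc(\mu-1,n-1))$ maps onto $H^1(\Oc(\mu-1,n-1))\neq0$. For $\mu\geq0$ there is an exact sequence
$$0\to B_\mu\to R_{(\mu-1,n-1)}\to H^0(\Oc/\Jc)\to H^1(\Jc(\mu-1,n-1))\to0 .$$
Since $H^0(\Oc/\Jc)$ is a quotient of $A_\Gamma=U_{2m}$, the last term vanishes for $\mu\geq2m$. So $0\leq\xi_0\leq2m$. The module $(R_1\otimes(R_2)_{n-1})/\overline J$ has dimension at most one, and $s_0$ is a nonzerodivisor on it. Hence $\overline J$ is free of rank $n$, with a basis in degrees $\alpha_1,\ldots,\alpha_n$, say. Writing $x_+=\max(x,0)$, we get for $\mu\geq0$
$$h^1(\Jc(\mu-1,n-1))=\sum_i(\mu-\alpha_i)_+-\mu n+\lambda .$$
Taking $\mu$ large gives $\lambda=\sum\alpha_i$. The right-hand side is therefore $\sum(\alpha_i-\mu)_+$, and i) follows.

As $f_0,f_1\in J$, the Koszul complex gives an exact sequence
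$$0\to\Oc(\mu-1-m,-1)\to\Jc(\mu-1,n-1)^2\to(f_0,f_1)\Jc(\mu-1+m,2n-1)\to0 .$$
So each section of the last sheaf is uniquely of the form $h_0f_0+h_1f_1$ with $h_0,h_1\in B_\mu$. Let $h\in B_\mu$. At a base point we have $hf_2\in I_pJ_p=\qq_pJ_p$, and on $\Lambda$ the form $f_2$ is a unit. Hence $hf_2$ is such a section if and only if $h$ is zero in $A_\Lambda$. This proves the first part of ii). For $\mu\geq2m$, any element of $A_\Lambda\times\{0\}\subset A_\Gamma$ is the image of a form of bidegree $(\mu-1,n-1)$, and this form lies in $B_\mu$.

Finally $\lambda\leq2mn-d$, so $\dim B_{2m+1}>d$, and ii) gives $\eta_0\leq2m$.
\end{proof}

\begin{prop}\label{prop:dual}
For every coefficient ideal $\Jc$ we have $\xi_0(\Jc)+\eta_0(\Jc^*)=2m$.
\end{prop}
\begin{proof}
Let $\mathfrak a=A_\Lambda\times\prod J_p/\qq_p$ be the ideal of $A_\Gamma$ defined by $\Jc$. Its orthogonal is its annihilator, namely $\{0\}\times\prod J_p^*/\qq_p$. Let $0\leq\mu\leq2m$. The inequality $\mu\geq\xi_0(\Jc)$ means that $U_\mu+\mathfrak a=A_\Gamma$. By Lemma \ref{lem:CB} this is equivalent to $U_{2m-\mu}\cap\mathfrak a^\perp=0$. The latter says that $J^*_{(2m-\mu-1,n-1)}\to A_\Lambda$ is injective, that is, $2m-\mu\leq\eta_0(\Jc^*)$. We conclude by Lemma \ref{lem:thresholds}, iii).
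\end{proof}

The next estimates hold for arbitrary base points.

\begin{prop}\label{prop:bounds}
The following properties hold.
\begin{itemize}
\item[i)] $\xi_0(\Jc_{\max})\leq\xi_0(\widetilde\Jc)\leq m-1$.
\item[ii)] If $\sigma<m+2n$, then $\eta_0(\widetilde\Jc)\geq m-1$.
\item[iii)] If $\deg(\phi)=1$ and $m\geq2$, then $\eta_0(\Jc)\geq1$ for every $\Jc$.
\item[iv)] If $m=3$ and some curve $\phi(\PP^1\times\{t\})$ spans $\PP^3$, then $\eta_0(\Jc)\geq2$ for every $\Jc$.
\end{itemize}
\end{prop}
\begin{proof}
Let $h$ be a nonzero form of bidegree $(a,n-1)$ that is zero in $A_\Lambda$. Choose a basis $g,g'$ of the span of $f_0,f_1$ such that $g$ is prime to $h$. B\'ezout's theorem gives
\begin{equation}\label{eq:bezout}
an+(n-1)m\ \geq\ d+\sum_p\ell(\Oc_p/(g,h)).
\end{equation}

i) Suppose that $a=m$ and that $h\in\overline{I_p}$ for all $p$. Then $(g,h)\subset\overline{I_p}$ is a parameter ideal, so its colength is at least $e_p$. Now \eqref{eq:bezout} reads $2mn-m\geq2mn$, which is absurd. Hence $\eta_0(\overline\Ic)\geq m+1$, and $\xi_0(\widetilde\Jc)\leq m-1$ by Proposition \ref{prop:dual}. The first inequality follows from $\widetilde\Jc\subset\Jc_{\max}$.

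ii) Suppose that $a=m-2$ and that $h\in\widetilde J_p$ for all $p$. In $D=\Oc_p/(g)$ the elements $h$ and $g'$ are nonzerodivisors, and $h\overline{I_p}D\subset g'\widetilde J_pD$ by Lemma \ref{lem:local}, iii). Put $\widetilde\gamma_p=\ell(\Oc_p/\widetilde J_p)$. Comparing colengths gives
$$\ell(D/hD)+(e_p-\widetilde\gamma_p)\ \geq\ e_p+\widetilde\gamma_p .$$
Thus $\ell(D/hD)\geq2\widetilde\gamma_p$, and \eqref{eq:bezout} yields $2mn-m-2n\geq d+2\widetilde\gamma=2mn-\sigma$. This contradicts the hypothesis, so there is no such $h$.

iii) If $\eta_0=0$, then $\fb'$ has a syzygy with coefficients in $R_2$, which we may take without common factor. Every curve $\phi(\PP^1\times\{t\})$ then lies in a plane through $O$. Since $\phi$ is birational, the general such curve has degree $m\geq2$. This contradicts (G3).

iv) Here the $f_i$ are linearly independent over $R_2$. So $N=\bigoplus_\nu(R/I)_{(3,\nu)}$ is the cokernel of an injective map $R_2(-n)^4\to R_2^4$. A general linear form in $R_2$ therefore maps $N_\nu$ onto $N_{\nu+1}$ for all $\nu\geq n-1$, and it acts invertibly on $H^0(\Oc/\Jc^*)$. The map $N_\nu\to H^0(\Oc/\Jc^*)$ is onto for $\nu\geq2n-1$, by Lemma \ref{lem:CB} with the factors exchanged. It is then onto for $\nu=n-1$ as well. Thus $\xi_0(\Jc^*)\leq4$, and $\eta_0(\Jc)\geq2$ by Proposition \ref{prop:dual}.
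\end{proof}

\section{Moving quadrics and free resolutions}\label{sec:res}

Given a coefficient ideal $\Jc$ and an integer $\mu$, we set
$$\Gc_{-1}=\Oc(\mu-1-m,-1),\qquad\Gc_i=\Ic^i\Jc(\mu-1+im,\,n-1+in)\quad(i\geq0).$$
Let $M_i=H^0(\Gc_i)$. Then $M=\bigoplus_{i\geq0}M_i$ is a graded $S$-module, on which $x_j$ acts as multiplication by $f_j$. It is killed by $F$, and $M_0=B_\mu$.

\begin{lem}\label{lem:koszul}
For $i\geq1$, the Koszul complex of $f_0,f_1$ induces an exact sequence
\begin{equation}\label{eq:koszul}
0\to\Gc_{i-2}\to\Gc_{i-1}^2\to\Gc_i\to\Oc_\Lambda\to0 .
\end{equation}
If $\mu\geq\xi_0$, it remains exact on global sections.
\end{lem}
\begin{proof}
Exactness is clear away from the base points. At a base point, dropping the index $p$, the stalk of $\Gc_i$ is $I^iJ=\qq^iJ$ for $i\geq0$. So $\Gc_{i-1}^2\to\Gc_i$ is onto there. Its kernel consists of the pairs $(-f_1w,f_0w)$ with both entries in $\qq^{i-1}J$. For $i=1$ this is no condition on $w$, as required. Let $i\geq2$. The graded ring $\mathrm{gr}_\qq(\Oc_p)$ is a polynomial ring over $\Oc_p/\qq$ in the initial forms of $f_0,f_1$. Hence $f_0w\in\qq^{i-1}J$ implies first that $w\in\qq^{i-2}$, and then that the class of $w$ modulo $\qq^{i-1}$ has coefficients in $J/\qq$. Thus $w\in\qq^{i-2}J+\qq^{i-1}=\qq^{i-2}J$, which proves exactness.

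Now let $\mu\geq\xi_0$. The groups $H^1$ and $H^2$ vanish for $\Gc_{-1}$ and $\Gc_0$. If they vanish for $\Gc_{i-2}$ and $\Gc_{i-1}$, then they vanish for the image of $\Gc_{i-1}^2\to\Gc_i$, and hence for $\Gc_i$. By induction they vanish for all these sheaves and images, and the last assertion follows.
\end{proof}

In the range where $c=0$, resolutions of the following shape appear in \cite{BC} for $\Jc=\Oc$ and in \cite{CW} for coefficient ideals, where they are obtained from approximation complexes. We need the whole range $\mu\geq\xi_0$.

\begin{thm}\label{thm:res}
Let $\mu\geq\xi_0$ and $b=\dim B_\mu=\mu n-\lambda$. Let $l$ be the dimension of the space of moving planes with coefficients in $B_\mu$, and let $a$ be that of the space of syzygies of $\fb'$ with coefficients in $B_\mu$. The minimal free resolution of $M$ has the form
\begin{equation}\label{eq:res}
0\to S(-2)^a\to S(-1)^l\oplus S(-2)^q\xrightarrow{\ \partial\ }S^b\oplus S(-1)^c\to M\to0,
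\end{equation}
with $c=l-2b+d$ and $q=d-b+a$. Its determinant is $F^{\deg(\phi)}$.
\end{thm}
\begin{proof}
Since $H^0(\Gc_{-1})=0$, Lemma \ref{lem:koszul} shows that $x_0,x_1$ is a regular sequence on $M$. It also shows that $\overline M=M/(x_0,x_1)M$ is given by
$$\overline M_0=B_\mu,\qquad\overline M_i=A_\Lambda\quad(i\geq1).$$
As $f_2$ is a unit in $A_\Lambda$, the module $M$ is finitely generated. It has dimension three and multiplicity $d$, so \S\ref{ss:det} gives the determinant.

The groups $\Tor^S_\bullet(M,k)$ are the Koszul homology groups of $x_2,x_3$ on $\overline M$. In degree $0$ we find only $\Tor_0=B_\mu$. In degree $1$ the Koszul complex is
\begin{equation}\label{eq:degone}
B_\mu^2\xrightarrow{(f_2,f_3)}A_\Lambda .
\end{equation}
Its kernel is $\Tor_1(M,k)_1=\ker(S_1\otimes M_0\to M_1)$, the space of moving planes. So its cokernel has dimension $c=l-2b+d$. In degree $2$ the complex is $B_\mu\to A_\Lambda^2\to A_\Lambda$. The second map is onto, and the kernel of the first has dimension $a$ by Lemma \ref{lem:thresholds}, ii). The middle homology therefore has dimension $d-b+a$. In higher degrees the complex is $A_\Lambda\to A_\Lambda^2\to A_\Lambda$, which is exact.
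\end{proof}

Because the resolution is minimal, the matrix of $\partial$ has the block form
$$\NN^J_{(\mu-1,n-1)}=\begin{pmatrix}\text{linear}&\text{quadratic}\\0&\text{linear}\end{pmatrix},$$
with $b+c$ rows and $l+q$ columns. We call it the \emph{bordered matrix}. If $c=0$, its columns minimally generate the relations on $B_\mu$, so it is the matrix $\MM^J_{(\mu-1,n-1)}$. The number $c$ is controlled by the $R_1$-module $\overline Z$ of moving planes with coefficients in $\overline J$.

\begin{prop}\label{prop:Z}
The module $\overline Z$ is free of rank $2n$. Let $\mu_1\leq\cdots\leq\mu_{2n}$ be the degrees of a homogeneous basis, and put $\mu_0=\mu_{2n}$. Then
$$\sum_{i=1}^{2n}\mu_i=d+2\lambda,\qquad\xi_0\leq\mu_0\leq2m,\qquad\mu_1\leq\eta_0,$$
and $c=\sum_{i=1}^{2n}(\mu_i-\mu)_+$ for all $\mu\geq\xi_0$.
\end{prop}
\begin{proof}
The module $\overline Z$ is the kernel of a map between graded free $R_1$-modules, so it is free, and $l=\sum(\mu-\mu_i)_+$. For $\mu\geq2m$, the space $f_2B_\mu$ maps onto $\overline M_1$ by Lemma \ref{lem:thresholds}, ii). Hence
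\begin{equation}\label{eq:M1}
M_1=f_0B_\mu+f_1B_\mu+f_2B_\mu\qquad(\mu\geq2m).
\end{equation}
For these $\mu$ we get $c=0$, that is, $l=2\mu n-2\lambda-d$. This gives the rank and the sum of the $\mu_i$. For any $\mu\geq\xi_0$ it follows that
$$c=l-2b+d=\sum(\mu-\mu_i)_+-\sum(\mu-\mu_i)=\sum(\mu_i-\mu)_+ .$$
Taking $\mu=2m$ shows that $\mu_0\leq2m$.

Consider the map $\overline Z\to\overline J$ that sends a moving plane to its coefficient of $x_3$. By \eqref{eq:M1} it is onto in large degrees, so its image has rank $n$. The elements of $\overline J$ of degree less than $\xi_0$ generate a submodule of smaller rank, by Lemma \ref{lem:thresholds}, i). Hence $\mu_0\geq\xi_0$. Finally $\mu_1\leq\eta_0$, because a syzygy of $\fb'$ is a moving plane.
\end{proof}

For $\Jc=\Oc$, the integer $\mu_0$ is the threshold of \cite{BC}, and $\mu_1$ is the integer of Theorem \ref{thm:A}.

\section{Determinantal formulas}\label{sec:det}

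We first decide when the matrices of Section \ref{sec:res} are square.

\begin{thm}\label{thm:crit}
Let $\Jc$ be a coefficient ideal and let $\mu\geq\xi_0$.
\begin{itemize}
\item[i)] The bordered matrix $\NN^J_{(\mu-1,n-1)}$ is a determinantal representation of $\Sr$ if and only if $\mu\leq\eta_0$. Its size is then $\mu n-\lambda+\sum_i(\mu_i-\mu)_+$. Such a $\mu$ exists if and only if $\xi_0(\Jc)+\xi_0(\Jc^*)\leq2m$.
\item[ii)] The matrix $\MM^J_{(\mu-1,n-1)}$ is a determinantal representation of $\Sr$ if and only if $\mu_0\leq\mu\leq\eta_0$.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem \ref{thm:res}, the bordered matrix has $a$ more columns than rows, and $a=0$ means $\mu\leq\eta_0$. Together with Propositions \ref{prop:dual} and \ref{prop:Z}, this proves i).

If $\mu\geq\mu_0$, then $c=0$ and the two matrices coincide, so ii) follows from i) in this range. Conversely, suppose that $\MM^J_{(\mu-1,n-1)}$ is a determinantal representation with $q'$ quadratic columns. Then $l+q'=b$ and $l+2q'=d$. Hence $c=l-2b+d=0$, and $\mu\geq\mu_0$.
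\end{proof}

For $\Jc=\Oc$ and $\mu=\mu_0$, part ii) is the main theorem of \cite{BC}. Its ``if'' part for general $\Jc$ is essentially contained in \cite{CW}. The next result says that passing to the linked ideal exchanges moving planes and extra rows.

\begin{prop}\label{prop:mirror}
Suppose that $\xi_0(\Jc)\leq\mu\leq\eta_0(\Jc)$ and put $\mu^*=2m-\mu$. Then $\xi_0(\Jc^*)\leq\mu^*\leq\eta_0(\Jc^*)$, and the numbers attached to $(\Jc^*,\mu^*)$ satisfy $b^*=d-b$ and $c^*=l$.

In particular, if $\xi_0(\Jc)\leq\mu\leq\mu_1(\Jc)$, then $\MM^{J^*}_{(2m-1-\mu,n-1)}$ is a determinantal representation of $\Sr$ with $d-2b$ moving planes and $b$ moving quadrics.
\end{prop}
\begin{proof}
The inequalities follow from Proposition \ref{prop:dual}. By Lemma \ref{lem:local}, ii) and \eqref{eq:deg},
$$b^*=(2m-\mu)n-\Big(\sum e_p-\lambda\Big)=d-b .$$
The spaces $B=B_\mu$ and $B^*=J^*_{(\mu^*-1,n-1)}$ both embed in $A_\Lambda$. They are orthogonal in $A_\Gamma$ by Lemma \ref{lem:CB}, and their products vanish in each factor $\Oc_p/\qq_p$. So they are orthogonal for the perfect pairing induced on $A_\Lambda$. By dimension, each is the orthogonal of the other.

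Put $z=f_3/f_2\in A_\Lambda$. By \eqref{eq:degone}, $c^*$ is the codimension of $B^*+zB^*$. The orthogonal of this space is $\{y\in B: zy\in B\}$. This is isomorphic to the kernel of \eqref{eq:degone} for $B$, so $c^*=l$.

If $\mu\leq\mu_1$, then $\mu\leq\eta_0$ and $l=0$. Hence $c^*=a^*=0$, $q^*=d-b^*=b$ and $l^*=b^*-q^*=d-2b$.
\end{proof}

\subsection{Local complete intersection base points}\label{ss:lci}
In this case $\Jc=\Oc$ is a coefficient ideal, with $\lambda=\xi_0=0$ and $\Jc^*=\Ic$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertion is Proposition \ref{prop:mirror} for $\Jc=\Oc$, where $b=\mu n$.

Dixon's matrix $\DD$ is the matrix of coefficients, with respect to the monomials in $(s',t')$ and in $(s,t)$, of
$$\Delta=\det\left(\fb(s,t),\ \frac{\fb(s',t)-\fb(s,t)}{s'-s},\ \frac{\fb(s',t')-\fb(s',t)}{t'-t},\ \mathbf x\right),\qquad\mathbf x=(x_0,\ldots,x_3).$$
Changes of coordinates only multiply $\DD$ by invertible constant matrices, so we may keep the coordinates of \S\ref{ss:coord}. The polynomial $\Delta$ has bidegree $(m-1,2n-1)$ in $(s,t)$ and $(2m-1,n-1)$ in $(s',t')$. It does not change if the first vector is replaced by $\fb(s',t')$. Expanding along the first vector in both ways gives
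$$\Delta\in\Isat_{(m-1,2n-1)}\otimes\Isat_{(2m-1,n-1)}\otimes S_1 .$$
The first two factors have dimension $d$, by the case $\mu=0$ and its symmetric version. Moreover $\Delta$ vanishes for $\mathbf x=\fb(s',t')$, so its coefficients with respect to $(s,t)$ are moving planes. It follows that
$$\DD=P\cdot\MM^{\Isat}_{(2m-1,n-1)}\cdot Q,$$
where $P$ and $Q$ are constant matrices of sizes $2mn\times d$ and $d\times2mn$. Every minor of order $d$ of $\DD$ is therefore a constant multiple of $F^{\deg(\phi)}$, and larger minors vanish.

It remains to see that $\DD$ has rank at least $d$ at $\mathbf x=O$. There, the image of $\Delta$ in $A_\Gamma\otimes A_\Gamma$ is $f_2(s,t)$ times the B\'ezoutian of $f_0,f_1$. The B\'ezoutian of a zero-dimensional complete intersection is a nondegenerate tensor \cite{SS}. Multiplication by $f_2$ on $A_\Gamma$ has rank at least $\dim A_\Lambda=d$, which finishes the proof.
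\end{proof}

Theorem \ref{thm:crit}, i) gives further representations, one for each $\mu$ with $0\leq\mu\leq\eta_0$. They are of interest even when the hypothesis $\mu_0\leq\eta_0$ of \cite{BC} holds. Indeed, the choice $\mu=\mu_n$ then gives size $\mu_{n+1}+\cdots+\mu_{2n}$. This is smaller than the size $n\mu_0$ of $\MM^R_{(\mu_0-1,n-1)}$ unless $\mu_{n+1}=\mu_0$.

\subsection{Arbitrary base points}
The following statement contains most of Theorem \ref{thm:B}.

\begin{thm}\label{thm:cases}
In each of the following cases there is a coefficient ideal with $\xi_0\leq\eta_0$, and hence a determinantal representation of $\Sr$ of degree at most two:
\begin{itemize}
\item[i)] $\sigma<m+2n$;
\item[ii)] $\deg(\phi)=1$ and $m\leq2$;
\item[iii)] $\deg(\phi)=1$, $m\geq2$, $\gamma\leq n$, and the second projection of $Y$ embeds $V(\Jc_{\max})$ in $\PP^1$;
\item[iv)] $m=3$ and some curve $\phi(\PP^1\times\{t\})$ spans $\PP^3$.
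\end{itemize}
In case iii), if some curve $\phi(\PP^1\times\{t\})$ spans $\PP^3$, the representation can be taken to be the unbordered matrix $\MM^{J^*_{\max}}_{(2m-2,n-1)}$.
\end{thm}
\begin{proof}
In cases i), ii) and iv), Proposition \ref{prop:bounds} gives $\xi_0(\widetilde\Jc)\leq m-1\leq\eta_0(\widetilde\Jc)$. In case iii), the space $R_{(0,n-1)}$ maps onto $H^0(\Oc/\Jc_{\max})$. So $\xi_0(\Jc_{\max})\leq1\leq\eta_0(\Jc_{\max})$, by Proposition \ref{prop:bounds}, iii). In all cases Theorem \ref{thm:crit} applies. Under the last hypothesis there is no moving plane of bidegree $(0,n-1)$. Hence $\mu_1\geq1$, and Proposition \ref{prop:mirror} applies with $\mu=1$.
\end{proof}

Case iii) allows, for instance, arbitrary l.c.i.\ base points together with up to $n$ points with ideal $\mm_p^2$ and distinct $t$-coordinates.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We are free to exchange the two factors of $Y$. Case c) and the case $\min(m,n)\leq2$ are then i) and ii) of Theorem \ref{thm:cases}. For a) we may assume that $m,n\geq2$. A subscheme of $Y$ of length at most two is embedded by at least one of the two projections, so iii) applies.

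Let $m=n=3$. By a) we may assume that $\gamma\geq3$. If $d\geq4$, then \eqref{eq:sigma} gives
$$\sigma=18-d-2\widetilde\gamma\leq8<9,$$
and c) applies. If $d\leq2$, the $1\times1$ matrix $(F)$ will do. If $d=3$, the cubic surface $\Sr$ contains a line $V(L_1,L_2)$. Then $F=L_1Q_2-L_2Q_1$ for two quadratic forms $Q_1,Q_2$, and this is a $2\times2$ determinant.
\end{proof}

\begin{rk}\label{rk:affine}
Let $h_1,\ldots,h_b\in M_0$ and $g_1,\ldots,g_c\in M_1$ be the generators of $M$ that index the rows of a square bordered matrix. Multiply the last $c$ rows by $x_0$. The columns become moving planes and moving quadrics whose coefficients are expressed in the forms $f_0h_1,\ldots,f_0h_b,g_1,\ldots,g_c$, all of bidegree $(\mu-1+m,2n-1)$. The determinant becomes $x_0^cF^{\deg(\phi)}$. In the affine chart $x_0=1$, a bordered matrix is thus an ordinary matrix of moving planes and quadrics, with no extraneous factor.
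\end{rk}

\begin{ex}
The last example of \cite[Section 5]{BC} is a bicubic quintic with l.c.i.\ base points, for which $\mu_0=2$, $\eta_0=1$, and no matrix $\MM^R_{(\mu,\nu)}$ is a determinantal representation. Put $u=x_0+x_2$, $v=x_1+x_2$ and $w=x_3-x_1$. Its moving planes are generated by $us_0+vs_1$, $vt_0+wt_1$ and
$$L=(x_3t_0t_1+x_1t_1^2)s_0^2+(x_1t_0^2+ut_1^2)s_0s_1+(x_0t_0^2+x_2t_0t_1+x_3t_1^2)s_1^2 .$$
Theorem \ref{thm:A} gives a $5\times5$ representation by moving planes of bidegree $(5,2)$. Theorem \ref{thm:crit} with $\Jc=\Oc$ and $\mu=1$ gives a bordered matrix with $b=3$, $l=q=2$ and $c=1$. An explicit representation of this format is
$$\begin{pmatrix}v&0&0&x_0u-x_1v\\ w&v&x_3v&x_2u\\ 0&w&x_1v&x_3u-uv\\ 0&0&-u&v\end{pmatrix}.$$
Its determinant is the value of $L$ at $(s_0,s_1)=(v,-u)$ and $(t_0,t_1)=(w,-v)$. This is a nonzero quintic that vanishes on $\Sr$.
\end{ex}

\subsection{Optimality}
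We finish with the surfaces of Theorem \ref{thm:C}, for which we keep the given coordinates.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The only base point is $s_0=t_0=0$. In the local coordinates $u=s_0/s_1$ and $v=t_0/t_1$, its ideal is generated by
$$f_1=u^{j-1}v^{j+1},\qquad f_2=u^jv^j,\qquad f_3=u^j+v^{j+1}.$$
We have $vf_2=uf_1$ and $u^{j-1}f_2=u^{j-1}v^jf_3-v^jf_1$. Hence $I_p\mm_p^{j-1}=(f_1,f_3)\mm_p^{j-1}$. By the determinant trick, $(f_1,f_3)$ is a reduction of $I_p$. So $\mm_p^{j-1}$ is a coefficient ideal by Lemma \ref{lem:local}, i), and $\gamma\leq\binom j2$.

The implicit equation is
$$F=x_0G-x_2^{j+1},\qquad G=x_0^{j-1}x_3-x_1^j .$$
Let $A$ be the localization of $S/(F)$ at $(x_0,\ldots,x_3)$. The derivatives of $F$ with respect to $x_3$ and $x_0$ show that the singular locus is contained in $x_0=x_1=x_2=0$. So $A$ is normal. The ring $A[1/x_0]$ is a localization of $k[x_0,x_1,x_2]$, hence factorial. The only prime of height one containing $x_0$ is $\pp=(x_0,x_2)$. In $A_\pp$ the element $x_2$ is a uniformizer and $x_0$ has valuation $j+1$. The class group of $A$ is therefore generated by $\pp$, and $(j+1)\pp$ is principal.

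It follows that every reflexive $A$-module of rank one is isomorphic to $A$ or to one of the ideals $\pp^{(i)}=(x_0,x_2^i)$, with $1\leq i\leq j$. Over the localization of $S$, these modules have the minimal presentations
\begin{equation}\label{eq:list}
(F)\qquad\text{and}\qquad\begin{pmatrix}x_2^i&G\\-x_0&-x_2^{j+1-i}\end{pmatrix}.
\end{equation}
Indeed, the second matrix has determinant $F$. Its cokernel is thus torsion-free of rank one over $A$, and it maps onto $\pp^{(i)}$.

Now take any determinantal representation. Its localized cokernel is a maximal Cohen--Macaulay $A$-module of rank one, hence reflexive. Its entries vanish at the origin, so it is a minimal presentation. It is therefore equivalent to one of the matrices \eqref{eq:list}. In particular it has size at most two. If it has size one, its degree is $j+1$. If it has size two, its entries generate locally the same ideal as those of the second matrix in \eqref{eq:list}. On the line $x_0=x_2=x_3=0$ this ideal restricts to $(x_1^j)$, so some entry has degree at least $j$.
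\end{proof}

Comparing with Theorems \ref{thm:A} and \ref{thm:B}, we see that $\gamma=1$ for $j=2$ and $\gamma=3$ for $j=3$. It is natural to ask whether, for birational $\phi$, a representation of degree at most $j$ exists whenever $\gamma<\binom{j+1}2$. The results above prove this for $j=1$ and $j=2$, and show that the bound on $\gamma$ could not be relaxed for any $j$. We leave the cases $j\geq3$ open.

\end{document}
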